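\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\Mod}{\mathit{Mod}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\dbr}[1]{\llbracket #1\rrbracket}
\newcommand{\abs}[1]{{|#1|}}
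\newcommand{\run}[2]{#1\langle #2\rangle}

\begin{document}

\title{Tests and final bimodels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2021, Garner identified the continuous functions $A^\N\to B^\N$ with the final bimodel of two theories of input, and asked for the final bimodels of other algebraic theories. We give one formula, as a set of natural transformations between functors of \emph{tests}, together with a necessary and sufficient condition on the input theory for it to hold with every output theory. The condition is met by free theories without constants, by non-determinism and by probability. We determine exactly which input theories give all continuous functions between final comodels, and we describe multi-channel, non-deterministic and probabilistic stream processors. Some condition is unavoidable: for a theory with two binary operations and one equation, equality in the final bimodel has no complete Borel invariant.
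\end{abstract}

\maketitle

\section{Introduction}

A program with side-effects needs an environment in which to run. When the effects are specified by an algebraic theory $\T$, the environments are the \emph{comodels} of $\T$~\cite{PS04,PP08}, and their observable behaviours form a topological space $F_\T$, the final comodel. For the theory $\T_A$ of $A$-valued input, which has one $A$-ary operation $\rd$ and no equations, this is the space $A^\N$ of streams.

A device which turns environments for a theory $\R$ into environments for $\T$ is described by an \emph{$\R$-$\T$-bimodel}, that is, a $\T$-comodel in the category of $\R$-models~\cite{Fre66}. There is always a final bimodel $E(\R,\T)$, and we may think of it as the set of processors with input theory $\R$ and output theory $\T$. Refining work of Hancock, Pattinson and Ghani~\cite{HPG09}, Garner~\cite{Gar23} proved that
\begin{equation}\label{eq:garner}
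  E(\T_A,\T_B)\cong\Top(A^\N,B^\N),
\end{equation}
and asked whether the final bimodels of more complicated theories have similar descriptions. Our first answer is the following.

\begin{thm}\label{thm:A}
Let $\R$ be any theory.
\begin{enumerate}
\item[(a)] The trace map $E(\R,\T)\to\Nat(P_\T,P_\R)$ is bijective for every theory $\T$ if and only if $\Nat(-,P_\R)$ sends the powers of every $P_\T$ to copowers of $\R$-models.
\item[(b)] This is so whenever coproducts of $\R$-models commute with connected limits.
\end{enumerate}
\end{thm}

Here $P_\T\colon\Set\to\Set$ sends $V$ to the coproduct of $V$ copies of the one-element $\T$-model. We call its elements \emph{tests}: they are programs run only for their return value. The formula $E(\R,\T)\cong\Nat(P_\T,P_\R)$ thus says that a processor is a natural way of converting tests of the output into tests of the input. We introduce tests and traces in Section~\ref{sec:tests} and prove the theorem in Section~\ref{sec:nat}.

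Several final bimodels were known before. Bergman~\cite{Ber08} proved existence for all $\R$ and $\T$, gave an inverse limit construction in favourable cases, and worked out a number of examples from algebra. Yoshida~\cite{Yos22} extended~\eqref{eq:garner} to the case where $\R$ and $\T$ are both free, obtaining a class of continuous maps called \emph{straight} functions. Garner~\cite{Gar18} found closed sets and probability measures on $B^\N$ when $\T=\T_B$ and $\R$ is a theory of non-deterministic or probabilistic choice. In these last two works the output theory has no equations. Part~(b) covers both theories of choice and all free theories without constants, by one formula, and allows any output theory at all.

One may also read Garner's question literally, and ask for which theories the final bimodel consists of \emph{all} continuous functions. In Section~\ref{sec:top} we show that this depends on a single space.

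\begin{thm}\label{thm:B}
For any theory $\R$, with $F=F_\R$, the following are equivalent:
\begin{enumerate}
\item[(i)] the trace map $E(\R,\T)\to\Top(F,F_\T)$ is bijective for every theory $\T$;
\item[(ii)] the functor $\Top(F,-)\colon\Top\to\Mod(\R)$ preserves the copowers of $F$;
\item[(iii)] this functor preserves all coproducts.
\end{enumerate}
If $\R$ has countably many operation symbols and $F\neq\emptyset$, it is enough to require {\rm(i)} for the theories $\T=\T_B$.
\end{thm}

Garner's proof of~\eqref{eq:garner} establishes (iii) for $\T_A$ and deduces finality from it, so the implication (iii)$\Rightarrow$(i) is in essence his. We verify the conditions for input from any family of independent channels, and for all non-degenerate finitary theories whose models form a cartesian closed category. In Section~\ref{sec:tensor} we combine the two theorems to describe processors which read their input while making non-deterministic or probabilistic choices.

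It would be best to have a description by functions, sets or measures with no condition on $\R$. Section~\ref{sec:general} shows how far one can go. For all $\R$ and $\T$, the final bimodel has a presentation whose generators are infinite programs. In general, however, equality of programs in the final bimodel cannot be expressed as equality of any such concrete objects assigned to them.

\begin{thm}\label{thm:C}
Let $\R$ have two binary operations $\mathsf m,\mathsf f$ and the single equation $\mathsf f(\mathsf m(x,y),z)=\mathsf f(x,z)$. The trace map $E(\R,\T_2)\to\Nat(P_{\T_2},P_\R)$ is not injective. Moreover, no Borel function from the space of programs to a standard Borel space identifies exactly those programs which are equal in $E(\R,\T_2)$.
\end{thm}

\section{Tests as an initial model}\label{sec:tests}

We first fix notation, and then define the trace of a bimodel. We work in ZFC. A \emph{theory} $\T$ has a set of operation symbols $\sigma$, each with an arbitrary set $\abs\sigma$ as its arity, and a set of equations. It is \emph{free} if it has no equations, \emph{finitary} if all arities are finite, and \emph{affine} if all its operations are idempotent. We write $T(V)$ for the free model on $V$, and $\Mod(\T)$ for the category of models, which is locally presentable. We write $1$ for the one-element model, $\sum_w M_w$ for coproducts, with injections $\iota_w$ and copairing $\langle f_w\rangle$, and $W\cdot M$ for copowers. The theory $\R\otimes\Sb$ has the operations and equations of both $\R$ and $\Sb$, together with equations making each operation of $\Sb$ a homomorphism of $\R$-models.

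\begin{defi}[Comodel, bimodel]
A \emph{$\T$-comodel} in a category with copowers is an object $K$ with maps $\dbr\sigma\colon K\to\abs\sigma\cdot K$ such that the derived maps $\dbr t\colon K\to V\cdot K$, given by
\[
  \dbr v=\iota_v\qquad\text{and}\qquad
  \dbr{\sigma(\lambda i.\,t_i)}=\langle\dbr{t_i}\rangle\circ\dbr\sigma,
\]
satisfy the equations of $\T$. An \emph{$\R$-$\T$-bimodel} is a $\T$-comodel in $\Mod(\R)$.
\end{defi}

For a comodel $K$, each hom-set $\Hom(K,Y)$ is a $\T$-model under $\sigma(\lambda i.\,f_i)=\langle f_i\rangle\circ\dbr\sigma$. Colimits of comodels in a cocomplete category are computed on underlying objects. The final bimodel $E(\R,\T)$ exists by~\cite{Ber08}, or by Proposition~\ref{prop:present} below.

For a state $x$ of a comodel in $\Set$ and a term $t\in T(V)$, let $\run tx\in V$ be the first component of $\dbr t(x)$. We give the final comodel $F_\T$ in $\Set$ the coarsest topology making every function $\run t{-}$ locally constant. It is then also the final comodel in $\Top$~\cite[\S2]{Gar23}.

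\begin{defi}[Test]
A \emph{$\T$-test} with values in $V$ is an element of the $\T$-model $P_\T(V)=V\cdot1$. A \emph{test functor} is an accessible functor $Q\colon\Set\to\Set$ for which $Q(1)$ is a singleton.
\end{defi}

So $P_\T(V)$ is the quotient of $T(V)$ by the congruence generated by $\sigma(\lambda i.\,v)\sim v$ for $v\in V$. In other words, effects performed after the return value has been decided are ignored. Each $P_\T$ is a test functor, and so is any product of test functors. By the Yoneda lemma, a test functor $Q$ receives a unique natural transformation $\eta\colon\Id\to Q$.

\begin{exa}
If $\T$ is affine then $P_\T(V)=T(V)$. For the theory $\mathbb I$ with no operations, this is $V$. For the theory $\mathbb L$ of non-deterministic choice (semilattices), it is the set of non-empty finite subsets of $V$. For the theory $\mathbb D$ of probabilistic choice (convex spaces), it is the set of finitely supported probability distributions on $V$.
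\end{exa}

\begin{defi}[Observer]
A \emph{$\T$-observer} is a functor $Z\colon\Set\to\Mod(\T)$ for which $Z(1)$ is a singleton. A \emph{map} of observers is a natural family of homomorphisms.
\end{defi}

\begin{lem}\label{lem:initial}
$P_\T$ is the initial $\T$-observer.
\end{lem}
\begin{proof}
By naturality, a map $P_\T\to Z$ must restrict on the $v$th summand of $V\cdot1$ to $Z(v)\colon1\cong Z(1)\to Z(V)$. This prescription does define a natural family of homomorphisms.
\end{proof}

Fix an $\R$-observer $Z$. For a test functor $Q$, let
\[
  N_Z(Q)=\Nat(Q,Z)
\]
be the collection of natural transformations from $Q$ to the underlying set functor of $Z$. It is a set because $Q$ is accessible, and it is an $\R$-model under the pointwise operations. We write $\ev_q$ for evaluation at $q\in Q(V)$, and abbreviate $N_{P_\R}$ to $N_\R$. The functor $N_Z$ is contravariant, so product projections induce \emph{comparison maps}
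\[
  \kappa\colon\textstyle\sum_w N_Z(Q_w)\longrightarrow N_Z\bigl(\prod_w Q_w\bigr).
\]
For any $\R$-model $K$, exchanging arguments gives a bijection
\begin{equation}\label{eq:transpose}
  \Hom(K,N_Z(Q))\cong\Nat\bigl(Q,\Hom(K,Z-)\bigr).
\end{equation}

\begin{defi}[Trace]
Let $K$ be an $\R$-$\T$-bimodel, so that $\Hom(K,Z-)$ is a $\T$-observer. The \emph{trace} $\tr\colon K\to N_Z(P_\T)$ is the transpose under~\eqref{eq:transpose} of the unique map of $\T$-observers $P_\T\to\Hom(K,Z-)$.
\end{defi}

Explicitly, $\tr(k)$ sends the class of $t\in T(V)$ to the image of $\dbr t(k)$ under $V\cdot K\to V\cdot1\to Z(V)$. In the next lemma, we regard each operation $\sigma$ of $\T$ as a natural transformation $P_\T^{\abs\sigma}\to P_\T$.

\begin{lem}\label{lem:trace}
The trace is the unique homomorphism $h\colon K\to N_Z(P_\T)$ such that, for every operation symbol $\sigma$ of $\T$,
\begin{equation}\label{eq:trace}
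  \kappa\circ(\abs\sigma\cdot h)\circ\dbr\sigma=N_Z(\sigma)\circ h\colon K\longrightarrow N_Z\bigl(P_\T^{\abs\sigma}\bigr).
\end{equation}
\end{lem}
\begin{proof}
Let $\hat h$ be the transpose of $h$. The transposes of the two sides of~\eqref{eq:trace} send a family $(p_i)$ of tests to $\langle\hat h(p_i)\rangle\circ\dbr\sigma$ and to $\hat h(\sigma(\lambda i.\,p_i))$. So~\eqref{eq:trace} says that $\hat h$ is a map of $\T$-observers, and Lemma~\ref{lem:initial} applies.
\end{proof}

\section{Natural transformations as a final bimodel}\label{sec:nat}

In this section we prove Theorem~\ref{thm:A}. Part~(a) is the case $Z=P_\R$ of the following criterion, which also shows that no other observer could do better.

\begin{thm}\label{thm:criterion}
For an $\R$-observer $Z$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tr\colon E(\R,\T)\to N_Z(P_\T)$ is bijective for every theory $\T$;
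\item[(ii)] $\kappa\colon W\cdot N_Z(P_\T)\to N_Z(P_\T^W)$ is bijective for every theory $\T$ and set $W$.
\end{enumerate}
When they hold, the co-operations on $N_Z(P_\T)$ are $\kappa^{-1}\circ N_Z(\sigma)$, and the map $P_\R\to Z$ is invertible.
\end{thm}
\begin{proof}
Assume (ii), and define $\dbr\sigma=\kappa^{-1}\circ N_Z(\sigma)$ on $N_Z(P_\T)$. We claim that $\kappa\circ\dbr t=N_Z(t)$ for every term $t$. For a variable this is the definition of $\kappa$. For $t=\sigma(\lambda i.\,t_i)$, induction gives
\[
  \kappa\circ\dbr t=\langle N_Z(t_i)\rangle\circ\dbr\sigma
  =N_Z\bigl((t_i)_i\bigr)\circ\kappa\circ\dbr\sigma
  =N_Z\bigl((t_i)_i\bigr)\circ N_Z(\sigma)=N_Z(t).
\]
Since $P_\T$ satisfies the equations of $\T$ and $\kappa$ is injective, $N_Z(P_\T)$ is a bimodel. Now~\eqref{eq:trace} says precisely that $h$ is a map of bimodels. By Lemma~\ref{lem:trace}, $N_Z(P_\T)$ is final and the unique maps into it are the traces, which gives (i).

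Assume (i), fix $\T$ and $W$, and let $\T'=\T\otimes\T_W$. The $\R$-$\T'$-bimodels are the coalgebras for the endofunctor $W\cdot(-)$ on $\R$-$\T$-bimodels. Likewise, the $\T'$-observers are the algebras for the endofunctor $(-)^W$ on $\T$-observers. By Lambek's lemma, final coalgebras and initial algebras have invertible structure maps. Hence both
\[
  \dbr\rd\colon E(\R,\T')\to W\cdot E(\R,\T')\qquad\text{and}\qquad \rd\colon P_{\T'}^W\to P_{\T'}
\]
are invertible. The trace of $E(\R,\T')$ is invertible by assumption, so~\eqref{eq:trace} for $\sigma=\rd$ shows that $\kappa\colon W\cdot N_Z(Q)\to N_Z(Q^W)$ is invertible for $Q=P_{\T'}$.

If $W$ is empty, this map does not depend on $Q$ and we are done. Otherwise, make $P_\T$ into a $\T'$-observer by letting $\rd$ be a projection. Lemma~\ref{lem:initial} yields maps of $\T$-observers $P_\T\to P_{\T'}\to P_\T$ whose composite is the identity. As $\kappa$ is natural in $Q$, the comparison map for $P_\T$ is a retract of an invertible map, and so is invertible.

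For the last assertion take $\T=\mathbb I$. By the Yoneda lemma $N_Z(\Id)=1$ and $N_Z(\Id^W)=Z(W)$, and $\kappa$ becomes the map $P_\R(W)\to Z(W)$.
\end{proof}

\begin{defi}[Traceable theory]
A theory $\R$ is \emph{traceable} if the conditions of Theorem~\ref{thm:criterion} hold for $Z=P_\R$.
\end{defi}

For a large class of theories, the reference to $\T$ can be removed from the criterion. We do not know whether this is so for all $\R$.

\begin{prop}
Suppose that $\R$ has a non-empty comodel in $\Set$, or is affine. Then $\R$ is traceable if and only if $\kappa\colon W\cdot N_\R(Q)\to N_\R(Q^W)$ is bijective for every test functor $Q$ and set $W$.
\end{prop}
\begin{proof}
Only necessity needs proof, and we may assume $W\ne\emptyset$. If $N_\R(Q)$ is empty, then so are $W\cdot N_\R(Q)$ and $N_\R(Q^W)$, since both map to it. So suppose it is not.

Put $J=\Id$ in the first case and $J=P_\R$ in the second. Then $J$ is a monad, and there are natural homomorphisms $\mu\colon P_\R J\to P_\R$ with $\mu\circ P_\R\eta=\id$. There is also a natural transformation $P_\R\to J$, obtained in the first case by running tests at a fixed state. Hence there is some $p\colon Q\to J$. Let $Q'=QJ$, and define $\nu\colon Q'Q'=QJQJ\to QJJJ\to Q'$ using $p$ and the multiplication of $J$. Then $\nu\circ Q'\eta=\id$.

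As $Q'$ is accessible, its algebras $Q'Y\to Y$ are the models of a theory $\T$, and $\nu$ makes $Q'$ a $\T$-observer. The map $P_\T\to Q'$ has the section $Q'\xrightarrow{Q'\eta}Q'P_\T\to P_\T$, so $\kappa$ is invertible for $Q'$. Finally, the homomorphisms $\gamma\mapsto\mu\circ\gamma J$ and $\delta\mapsto\delta\circ Q\eta$ exhibit $N_\R(Q)$ as a retract of $N_\R(QJ)$, naturally in $Q$. Since $Q^WJ=(QJ)^W$, the comparison map for $Q$ is a retract of that for $Q'$.
\end{proof}

We turn to part~(b) of Theorem~\ref{thm:A}.

\begin{defi}[Familial theory]
A theory $\Sb$ is \emph{familial} if, for every set $W$, the coproduct functor $\Mod(\Sb)^W\to\Mod(\Sb)$ preserves small connected limits.
\end{defi}

The name comes from the following instance of familial representability~\cite{CJ95}.

\begin{lem}
A theory $\Sb$ is familial if and only if for each set $W$ there are models $G_{c,w}$ and bijections, natural in $(M_w)_{w\in W}$,
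\begin{equation}\label{eq:fam}
  \sum_{w\in W}M_w\;\cong\;\bigsqcup_{c\in P_\Sb(W)}\ \prod_{w\in W}\Hom(G_{c,w},M_w).
\end{equation}
\end{lem}
\begin{proof}
The right side preserves connected limits, because disjoint unions of sets commute with them. Conversely, if $\Sb$ is familial, the fibre of $\sum_wM_w\to W\cdot1$ over $c$ is an accessible functor $\Mod(\Sb)^W\to\Set$ preserving connected limits and the terminal object, and hence all limits. An accessible limit-preserving functor between locally presentable categories has a left adjoint~\cite[Theorem~1.66]{AR94}, so this functor is representable.
\end{proof}

\begin{exa}[Free theories]\label{ex:free}
Let $\Sb$ be free and without constants. Call a term with leaves in $\bigsqcup_wM_w$ \emph{reduced} if no symbol in it is applied directly to leaves which all lie in one $M_w$. The reduced terms form a model, in which such applications are evaluated in $M_w$ and all others are formal. By recursion on terms, this model is $\sum_wM_w$. A reduced term consists of a shape $c\in P_\Sb(W)$ and an element of $M_w$ for each leaf of $c$ labelled $w$. So~\eqref{eq:fam} holds with $G_{c,w}$ free on those leaves.
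\end{exa}

\begin{exa}[Choice]
For $\mathbb L$ and $\mathbb D$, an element of $\sum_wM_w$ consists of a non-empty finite subset or a finitely supported distribution $c$ on $W$, together with an element of $M_w$ for each $w$ in its support; see~\cite{JWW15,Gar18} for the convex case. Both theories are therefore familial. So is the theory of semigroups, by the usual normal form for free products.
\end{exa}

\begin{exa}[Output and state]
If $\Mod(\Sb)$ is a Grothendieck topos, then $\Mod(\Sb)^W\simeq\Mod(\Sb)/(W\cdot1)$. The coproduct functor becomes the projection from the slice, which preserves connected limits. This applies to monoid actions, and hence to output. It also applies to a memory cell with a non-empty finite set of values, whose category of models is equivalent to $\Set$.
\end{exa}

For later use, we give $N_\Sb(Q)$ the topology of pointwise convergence, each $P_\Sb(V)$ being discrete. When $M$ carries a topology, $\Hom(G,M)$ also has the topology of pointwise convergence.

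\begin{prop}\label{prop:fam}
If $\Sb$ is familial, then $\kappa\colon\sum_wN_\Sb(Q_w)\to N_\Sb(\prod_wQ_w)$ is bijective for every family of test functors. If $\Sb$ is also finitary, the resulting bijection
\begin{equation}\label{eq:homeo}
  N_\Sb\Bigl(\prod_wQ_w\Bigr)\;\cong\;\bigsqcup_c\prod_w\Hom\bigl(G_{c,w},N_\Sb(Q_w)\bigr)
\end{equation}
is a homeomorphism onto the topological sum of products.
\end{prop}
\begin{proof}
A transformation $\gamma\colon\prod_wQ_w\to P_\Sb$ determines maps
\[
  \bar\gamma\colon\prod_wQ_w(V_w)\to P_\Sb\Bigl(\bigsqcup_wV_w\Bigr)=\sum_wP_\Sb(V_w),
  \qquad (q_w)_w\mapsto\gamma\bigl((Q_w(\iota_w)q_w)_w\bigr),
\]
natural in the family of sets $(V_w)$. Every such natural family arises from a unique $\gamma$, which is recovered by taking all $V_w=V$ and applying the codiagonal $W\cdot V\to V$.

Expand the codomain of $\bar\gamma$ by~\eqref{eq:fam}. By naturality for the maps $V_w\to1$, all values of $\bar\gamma$ have the same index $c$. Collapsing all the sets except $V_w$ shows that the $w$th component of $\bar\gamma((q_w)_w)$ depends only on $q_w$, and it does so naturally in $V_w$. By~\eqref{eq:transpose}, the transformations $\gamma$ thus correspond bijectively to the elements $z=(c,(f_w)_w)$ of the right side of~\eqref{eq:homeo}, via
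\begin{equation}\label{eq:bar}
  \bar\gamma\bigl((q_w)_w\bigr)=\bigl(c,(\ev_{q_w}\circ f_w)_w\bigr)=\textstyle\bigl(\sum_w\ev_{q_w}\bigr)(z).
\end{equation}
In the last expression we regard $z$ as an element of $\sum_wN_\Sb(Q_w)$. Now $\gamma=\kappa(z)$ satisfies~\eqref{eq:bar}, since both sides are then homomorphisms in $z$ which agree on each summand. So $\kappa$ is bijective.

Let $\Sb$ be finitary, and fix $c$. The element $(c,(\id)_w)$ of $\sum_wG_{c,w}$ is the value of a finite term $t_c$ at elements $\iota_{w_1}g_1,\dots,\iota_{w_n}g_n$. By naturality, in every coproduct we have
\begin{equation}\label{eq:generic}
  (c,(f_w)_w)=t_c\bigl(\iota_{w_1}f_{w_1}(g_1),\dots,\iota_{w_n}f_{w_n}(g_n)\bigr).
\end{equation}
The topology on the left of~\eqref{eq:homeo} is the coarsest making each $\bar\gamma((q_w)_w)$ locally constant. That on the right is the coarsest making $c$ and, on each summand, each $f_w(g)(q)$ locally constant. By~\eqref{eq:bar}, each quantity of the second kind is determined by one of the first kind. By~\eqref{eq:generic}, $\bar\gamma((q_w)_w)$ is determined by $c$ and the finitely many values $f_{w_k}(g_k)(q_{w_k})$. So the topologies agree.
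\end{proof}

Together with Theorem~\ref{thm:criterion}, this completes the proof of Theorem~\ref{thm:A}:

\begin{thm}\label{thm:fam}
If $\Sb$ is familial, then $\Nat(P_\T,P_\Sb)$ is the final $\Sb$-$\T$-bimodel for every theory $\T$.
\end{thm}

For example, an element of $E(\mathbb D,\T)$ assigns a finitely supported distribution of outcomes to each $\T$-test, compatibly with relabelling of outcomes. This is meaningful even when $F_\T$ is empty, as it is for $\T=\mathbb D$.

\section{Continuous functions as a final bimodel}\label{sec:top}

In this section we recognise continuous functions as natural transformations, and deduce Theorem~\ref{thm:B}.

Write $\pt(Q)$ for the space $N_{\mathbb I}(Q)=\Nat(Q,\Id)$. The $\mathbb I$-$\T$-bimodels are the comodels in $\Set$, and the trace of a state $x$ is $t\mapsto\run tx$. Theorem~\ref{thm:fam} therefore gives a homeomorphism $F_\T\cong\pt(P_\T)$, which is a form of the description of $F_\T$ by admissible behaviours in~\cite{Gar22}. By Proposition~\ref{prop:fam}, $\pt$ sends products to topological sums.

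A topological $\R$-comodel $X$ gives an $\R$-observer $C_X=\Top(X,-)$, defined on discrete spaces. Exchanging arguments yields isomorphisms of $\R$-models
\[
  N_{C_X}(Q)\cong\Top(X,\pt(Q)),\qquad\text{and in particular}\qquad N_{C_X}(P_\T)\cong\Top(X,F_\T).
\]
Under them, $\kappa$ is the canonical map $\sum_w\Top(X,\pt(Q_w))\to\Top(X,\sum_w\pt(Q_w))$. The trace map of Theorem~\ref{thm:B} is the trace for the observer $C_F$.

\begin{prop}\label{prop:single}
Let $F$ be a topological $\R$-comodel. If $\Top(F,-)\colon\Top\to\Mod(\R)$ preserves the copowers of $F$, then it preserves all coproducts.
\end{prop}
\begin{proof}
If $F$ is empty the functor is constant at $1$, and the claim is immediate. Suppose $F\ne\emptyset$. Put $M=\Top(F,F)$, and write $\kappa\colon W\cdot M\to\Top(F,W\cdot F)$ for the given isomorphisms. For spaces $X_j$, we must show that the canonical map
\[
  k\colon\textstyle\sum_j\Top(F,X_j)\to\Top\bigl(F,\sum_jX_j\bigr)
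\]
is bijective.

Call a map from $W\cdot F$ to a topological sum \emph{sorted} if it sends each summand into a single summand. A sorted $g\colon W\cdot F\to\sum_jX_j$ induces, by postcomposition on each summand, a homomorphism $g_*\colon W\cdot M\to\sum_j\Top(F,X_j)$. For $s\colon F\to W\cdot F$ put $[g,s]=g_*\kappa^{-1}(s)$. By naturality of the canonical maps,
\[
  k[g,s]=gs,\qquad\text{and}\qquad [g,rs']=[gr,s']
\]
whenever $r\colon W'\cdot F\to W\cdot F$ is sorted and $s'\colon F\to W'\cdot F$. Every element of the domain of $k$ has the form $t(\lambda w.\,\iota_{j(w)}g_w)=g_*(t(\lambda w.\,\iota_w\id))$, and hence the form $[g,s]$.

Given a partition $(U_d)_{d\in D}$ of $F$ into non-empty clopen sets, choose continuous retractions $q_d\colon F\to U_d\subseteq F$. Let $q=\langle q_d\rangle\colon D\cdot F\to F$, and let $e\colon F\to D\cdot F$ send $x\in U_d$ to $(d,x)$. Then $qe=\id$.

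For $h\colon F\to\sum_jX_j$, take the partition into the non-empty sets $h^{-1}(X_j)$. Then $hq$ is sorted and $k[hq,e]=h$, so $k$ is surjective. Now suppose that $gs=g's'$, with $g$ and $g'$ sorted. Take a partition whose parts are sent into single summands by both $s$ and $s'$. Then $sq$ and $s'q$ are sorted, and
\[
  [g,s]=[g,sqe]=[gsq,e]=[g's'q,e]=[g',s'qe]=[g',s'].
\]
So $k$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:criterion} for $Z=C_F$, condition (i) holds just when $\Top(F,-)$ preserves the copowers of every $F_\T$. Hence (iii)$\Rightarrow$(i), and taking $\T=\R$ gives (i)$\Rightarrow$(ii). Proposition~\ref{prop:single} is (ii)$\Rightarrow$(iii).

Now let the signature be countable and $F$ non-empty, and assume (i) for all $\T_B$. We show that the copower $W\cdot F$ is preserved. For $W=\emptyset$ both sides are empty, as $\R$ can have no constants. Otherwise choose $B$ at least as large as $W$ and as every arity of $\R$. The proof of Theorem~\ref{thm:criterion}, with $\T'=\T_B$, shows that the copower $B\cdot B^\N$ is preserved. Since $W$ is a retract of $B$, it suffices to show that $F$ is a retract of $B^\N$.

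The final topological comodel of the free theory on the signature of $\R$ records the last answer to each non-empty sequence $\sigma_1\cdots\sigma_n$ of requests. It is thus the countable product $\prod_{\sigma_1\cdots\sigma_n}\abs{\sigma_n}$, which embeds as a closed subspace of $B^\N$. Within it, $F$ is the subspace of states which, together with all their iterated successors, satisfy $\dbr t(x)=\dbr u(x)$ for each equation $t=u$ of $\R$. These are closed conditions. Finally, every non-empty closed subspace of $B^\N$ is a retract of it~\cite[Proposition~2.8]{Kec95}.
\end{proof}

\begin{defi}[Topological theory]
A theory $\R$ is \emph{topological} if it satisfies the conditions of Theorem~\ref{thm:B}.
\end{defi}

By Theorem~\ref{thm:criterion}, a theory is topological exactly when it is traceable and $P_\R\to C_{F_\R}$ is invertible. For free theories the latter map need only be injective. This yields a version of Yoshida's theorem~\cite{Yos22} in which the output theory is arbitrary.

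\begin{cor}
Let $\R$ be free and without constants, and let $\T$ be any theory. Then $E(\R,\T)$ is the set of functions $f\colon F_\R\to F_\T$ such that, for each $t\in T(V)$, there is some $r\in R(V)$ with $\run t{f(x)}=\run rx$ for all $x$.
\end{cor}
\begin{proof}
Put $F=F_\R$. Such functions are continuous, and correspond to the transformations $P_\T\to C_F$ which land in the image of $P_\R$. By Theorem~\ref{thm:fam} and Example~\ref{ex:free}, it suffices to show that a reduced term is determined by the function it computes on $F$.

The set $F\cong\prod_\sigma(\abs\sigma\times F)$ is non-empty. The function computed by $\sigma(\lambda i.\,r_i)$ depends only on the coordinate $(i,x)$ indexed by $\sigma$, where it has value $\run{r_i}x$. By induction, a reduced term computing a constant function is the corresponding leaf. Two reduced terms computing the same non-constant function have the same root symbol, since a function which factors through each of two different coordinates is constant. Their corresponding subterms then compute the same functions, and are equal by induction.
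\end{proof}

The proof also shows that such an $\R$ is not topological if it has two symbols, one of arity at least $2$, because no test can inspect both coordinates. Making the operations commute removes this obstruction.

\begin{defi}[Multi-channel input]
Let $\vec A=(A_i)_{i\in I}$ be any family of non-empty sets. The theory $\T_{\vec A}$ has an $A_i$-ary operation $\rd_i$ for each $i\in I$, and for $i\ne j$ the equation
\[
  \rd_i(\lambda a.\,\rd_j(\lambda b.\,x_{ab}))=\rd_j(\lambda b.\,\rd_i(\lambda a.\,x_{ab})).
\]
\end{defi}

In a comodel, these equations say that the next-state maps commute, and that reading one channel does not change the next letter on another. The final topological comodel is therefore $\prod_iA_i^\N$.

\begin{prop}\label{prop:channels}
The theory $\T_{\vec A}$ is topological. Thus $E(\T_{\vec A},\T)\cong\Top(\prod_iA_i^\N,F_\T)$ for every theory $\T$.
\end{prop}
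\begin{proof}
Put $F=\prod_iA_i^\N$. For a map $h$ on $F$, let $h_{i,a}$ be its composite with the map which prefixes $a$ to the $i$th stream. Then $h=\rd_i(\lambda a.\,h^a)$ just when $h^a=h_{i,a}$ for all $a$.

Let $\varphi_w\colon\Top(F,X_w)\to Y$ be homomorphisms. Define a relation $h\Downarrow y$ between $\Top(F,\sum_wX_w)$ and $Y$ inductively by two rules:
\begin{enumerate}
\item if $h$ lands in $X_w$, then $h\Downarrow\varphi_w(h)$;
\item if $i\in I$ and $h_{i,a}\Downarrow y_a$ for all $a\in A_i$, then $h\Downarrow\rd_i(\lambda a.\,y_a)$.
\end{enumerate}
The graph of any homomorphism extending the $\varphi_w$ contains $\Downarrow$. If $\Downarrow$ is a function, the rules make it such a homomorphism. So it suffices to show that $\Downarrow$ is total and single-valued.

\emph{Totality.} We adapt the argument which builds decision trees from certificates~\cite{BI87}. Let $p(x)$ be the index of the summand containing $h(x)$, so that $p$ is locally constant. A \emph{prefix} $u$ is a family of finite words $u_i\in A_i^*$, all but finitely many empty; it determines a basic open set $[u]\subseteq F$. We build a tree of reads in rounds. Suppose that $u$ has been read so far. If $p$ is constant on $[u]$, stop. Otherwise choose extensions $v,v'$ of $u$ such that $p$ is constant on $[v]$ and on $[v']$, with different values. Then read on until every position specified by $v$ or $v'$ has been read.

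Suppose that some branch is infinite. Choose $x\in F$ agreeing with all its answers, and a prefix $z$ of $x$ with $p$ constant on $[z]$. In each round one of $[v],[v']$ is disjoint from $[z]$, so that $v$ or $v'$ disagrees with $z$ at a position specified by both. This position had not been read before, and is read in that round. This cannot happen infinitely often, as $z$ specifies only finitely many positions. So the tree is well-founded, and it gives a derivation of $h\Downarrow y$ for some $y$.

\emph{Single-valuedness.} We first show that if $h\Downarrow y$, then for \emph{every} $i$ there are $y_a$ with $h_{i,a}\Downarrow y_a$ and $y=\rd_i(\lambda a.\,y_a)$. We use induction on the derivation. For rule~(1), the claim holds because $\varphi_w$ is a homomorphism. For rule~(2) with channel $i$ it is trivial. For rule~(2) with channel $j\neq i$, induction gives
\[
  y=\rd_j(\lambda b.\,\rd_i(\lambda a.\,y_{ab})),\qquad\text{where}\quad (h_{i,a})_{j,b}=(h_{j,b})_{i,a}\Downarrow y_{ab}.
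\]
By the commutation equation we may take $y_a=\rd_j(\lambda b.\,y_{ab})$.

Now let $h\Downarrow y$ and $h\Downarrow y'$, and use induction on the second derivation. If it ends with rule~(2), the claim just proved and the inductive hypothesis give $y=y'$. If it is rule~(1), then $h$ lands in $X_w$. Every derivation for such an $h$ yields $\varphi_w(h)$, by a further induction using that $\varphi_w$ is a homomorphism.
\end{proof}

Our second class of examples consists of the cartesian closed varieties studied in~\cite{Joh90,Gar24}. These include read-only and read-write state with finitely many values, and reversible binary input. Their relation to Stone duality is developed in~\cite{GRW26}; we need only the classical duality.

\begin{prop}
Let $\R$ be finitary and have a model with at least two elements. If $\Mod(\R)$ is cartesian closed, then $\R$ is topological.
\end{prop}
\begin{proof}
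Cartesian closure makes the canonical map $W\cdot M\to P_\R(W)\times M$ invertible for all $W$ and $M$. Taking $M=P_\R(V)$ shows that $P_\R$ preserves finite products. Taking $W=\emptyset$ and $M$ with at least two elements shows that $P_\R(\emptyset)=\emptyset$. Also $P_\R(2)$ is not a singleton, for otherwise the two injections $M\to2\cdot M$ would always coincide, and so would any two parallel homomorphisms.

The sets $2^n$ and all functions between them form the Lawvere theory of Boolean algebras. So $P_\R(2)$ is a non-trivial Boolean algebra, with Stone space $X$ say, and $P_\R\cong\Top(X,-)$ on the sets $2^n$. This isomorphism extends to their retracts, which are the non-empty finite sets, and to $\emptyset$. It then extends to all sets, as both functors are finitary. By Stone duality $F=\pt(P_\R)\cong X$, and the evaluation map $P_\R\to C_F$ is invertible. For $M=\Top(F,F)$, the comparison map is now the composite of bijections
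\[
  W\cdot M\cong P_\R(W)\times M\cong\Top(F,W)\times\Top(F,F)\cong\Top(F,W\cdot F),
\]
which is condition (ii) of Theorem~\ref{thm:B}.
\end{proof}

\section{Effectful stream processors as a final bimodel}\label{sec:tensor}

We now allow a processor to use a second effect $\Sb$ which commutes with its input operations. When $\Sb$ is familial, $E(\Sb,\T)=N_\Sb(P_\T)$ carries the topology of pointwise convergence.

\begin{thm}\label{thm:tensor}
Let $\R$ be topological, and let $\Sb$ be finitary and familial. Then $\R\otimes\Sb$ is traceable, and for every theory $\T$,
\[
  E(\R\otimes\Sb,\T)\cong\Top\bigl(F_\R,E(\Sb,\T)\bigr).
\]
\end{thm}
\begin{proof}
Put $F=F_\R$. If $M$ is a topological $\Sb$-model, then $\Top(F,M)$ is an $\R\otimes\Sb$-model, with $\Sb$ acting pointwise. In particular $Z=\Top(F,P_\Sb-)$ is an $\R\otimes\Sb$-observer, and exchanging arguments gives $N_Z(Q)\cong\Top(F,N_\Sb(Q))$. Given test functors $Q_w$, put $M_w=N_\Sb(Q_w)$ and $M=N_\Sb(\prod_wQ_w)$. By Theorem~\ref{thm:criterion}, it suffices to show that the maps $\Top(F,M_w)\to\Top(F,M)$ form a coproduct of $\R\otimes\Sb$-models.

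By~\eqref{eq:homeo}, $M$ is the topological sum of the spaces $M^c=\prod_w\Hom(G_{c,w},M_w)$. Let $L$ be the coproduct of the $\Top(F,M_w)$ as $\Sb$-models, and let $j\colon L\to\Top(F,M)$ be the induced $\Sb$-homomorphism. By~\eqref{eq:fam}, the part of $L$ with index $c$ is $\prod_w\Hom(G_{c,w},\Top(F,M_w))$, and $j$ maps it bijectively onto $\Top(F,M^c)$.

Let $\varphi_w\colon\Top(F,M_w)\to Y$ be $\R\otimes\Sb$-homomorphisms, and let $\psi\colon L\to Y$ be their copairing as $\Sb$-homomorphisms. Define $\varphi^c\colon\Top(F,M^c)\to Y$ by requiring $\varphi^cj=\psi$ on the part with index $c$. By~\eqref{eq:generic},
\[
  \varphi^c(h)=t_c\bigl(\varphi_{w_1}(\varepsilon_1h),\dots,\varphi_{w_n}(\varepsilon_nh)\bigr),
\]
where $\varepsilon_k\colon M^c\to M_{w_k}$ is the continuous map $(f_w)_w\mapsto f_{w_k}(g_k)$. Since $t_c$ commutes with the operations of $\R$, each $\varphi^c$ is an $\R$-homomorphism. As $\R$ is topological, they extend uniquely to an $\R$-homomorphism $\varphi\colon\Top(F,M)\to Y$. Thus $\varphi$ is the only $\R$-homomorphism with $\varphi j=\psi$. It extends the $\varphi_w$, and any $\R\otimes\Sb$-homomorphism extending them must equal it.

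It remains to show that $\varphi$ preserves each operation $s$ of $\Sb$, of arity $m$ say. Both $\varphi\circ s$ and $s\circ\varphi^m$ are $\R$-homomorphisms on $\Top(F,M)^m\cong\Top(F,M^m)$. This $\R$-model is the coproduct of the models $\Top(F,M^{c_1}\times\dots\times M^{c_m})$. Each of these lies in the image of $j^m$, and there the two maps agree, because $j$ and $\psi$ preserve $s$.
\end{proof}

\begin{cor}
Let $\vec A$ be a family of non-empty sets, $B$ a non-empty finite set, and $F=\prod_iA_i^\N$.
\begin{enumerate}
\item[(a)] The final $(\T_{\vec A}\otimes\mathbb L)$-$\T_B$-bimodel consists of the continuous maps from $F$ to the space of non-empty closed subsets of $B^\N$ with the Vietoris topology.
\item[(b)] The final $(\T_{\vec A}\otimes\mathbb D)$-$\T_B$-bimodel consists of the maps from $F$ to the set of Borel probability measures on $B^\N$ for which the probability of each cylinder is locally constant.
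\end{enumerate}
\end{cor}
\begin{proof}
Since $\T_B$ is topological and $B^\N$ is compact, $P_{\T_B}\cong\Top(B^\N,-)\cong\operatorname{colim}_n\Set(B^n,-)$. So $N_\Sb(P_{\T_B})$ is the inverse limit of the discrete spaces $P_\Sb(B^n)$. For $\Sb=\mathbb L$ this is the Vietoris space. For $\Sb=\mathbb D$ it is the set of probability measures, by Kolmogorov's extension theorem. Now apply Proposition~\ref{prop:channels} and Theorem~\ref{thm:tensor}.
\end{proof}

\section{Comparing programs and their traces}\label{sec:general}

Finally, we drop all conditions on $\R$. We give a presentation of $E(\R,\T)$ by programs, following the method of Aczel and Mendler~\cite{AM89}, and then prove Theorem~\ref{thm:C}.

Let $\Sigma$ be the free theory on the signature of $\T$. Let $I$ be the final coalgebra of the accessible functor $H(X)=\prod_\sigma R(\abs\sigma\times X)$; for two theories of input, this is the set of intensional stream processors of~\cite{HPG09,Gar23}. Since $\abs\sigma\cdot R(S)=R(\abs\sigma\times S)$, each $H$-coalgebra $S$ makes $R(S)$ into an $\R$-$\Sigma$-bimodel, functorially in $S$.

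\begin{defi}[Lawful pair]
A \emph{lawful pair} consists of a subcoalgebra $S\subseteq I$ and a congruence $\approx$ on $R(S)$, such that the co-operations descend to $R(S)/{\approx}$ and there satisfy the equations of $\T$. Lawful pairs are ordered by inclusion in both components.
\end{defi}

\begin{prop}\label{prop:present}
For all theories $\R$ and $\T$ there is a greatest lawful pair $(S,\approx)$, and $R(S)/{\approx}$ is the final $\R$-$\T$-bimodel.
\end{prop}
\begin{proof}
We take colimits of $\R$-$\Sigma$-bimodels. Those which satisfy the equations of $\T$ are closed under coproducts and surjective images, and pushouts of surjections are surjective.

Let $(S_i,\approx_i)$ be all the lawful pairs, with quotients $K_i$, and put $S=\bigcup_iS_i$. Let $E$ be the pushout of the surjections from $\sum_iR(S_i)$ to $R(S)$ and to $\sum_iK_i$. It is a quotient of both, and so defines the greatest lawful pair.

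Given an $\R$-$\T$-bimodel $K$, lift its co-operations, as functions, through the surjections $R(\abs\sigma\times K)\to\abs\sigma\cdot K$. This makes $K$ an $H$-coalgebra for which $R(K)\to K$ is a bimodel map. Let $S'$ be the image of $K$ in $I$. The pushout of $R(K)\to K$ and $R(K)\to R(S')$ is the quotient of a lawful pair, so $K$ maps to $E$. The coequaliser of two bimodel maps $K\to E$ defines a lawful pair above $(S,\approx)$. It is therefore invertible, and the two maps are equal.
\end{proof}

From now on $\R$ is the theory of Theorem~\ref{thm:C}, and $E=E(\R,\T_2)$. By Lambek's lemma, $E$ is the coproduct of two copies of itself. We write the injections as $e\mapsto0\cdot e$ and $e\mapsto1\cdot e$.

\begin{defi}[Program]
A \emph{program} is an infinite term in the binary symbols $\mathsf m,\mathsf f$ and two unary output symbols $0\cdot(-)$ and $1\cdot(-)$, in which every branch contains infinitely many outputs.
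\end{defi}

By K\"onig's lemma, the programs form a $G_\delta$ subset of the compact metrisable space of all infinite terms, and hence a Polish space. Cutting each branch at its first output makes them an $H$-coalgebra. So each program $p$ has a value $\bar p\in E$, and $p\mapsto\bar p$ preserves all four symbols.

For $b\in2$ and $\alpha\in2^\N$, with tail $\partial\alpha$, define programs corecursively by
\[
  c_b=b\cdot c_b,\qquad
  x_\alpha=\mathsf m(0\cdot x_{\partial\alpha},\,1\cdot c_{\alpha_0}),\qquad
  e_\alpha=\mathsf f(0\cdot x_\alpha,\,1\cdot c_0).
\]
The program $e_\alpha$ depends continuously on $\alpha$.

\begin{prop}\label{prop:E0}
We have $\bar e_\alpha=\bar e_\beta$ if and only if $\alpha_n=\beta_n$ for all but finitely many $n$.
\end{prop}
\begin{proof}
Since $0\cdot(-)$ is a homomorphism, $0^k\cdot\bar x_\alpha$ has the form $\mathsf m(0^{k+1}\cdot\bar x_{\partial\alpha},y)$. Repeated use of the equation of $\R$ therefore gives
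\[
  \bar e_\alpha=\mathsf f(0^{n+1}\cdot\bar x_{\partial^n\alpha},\,1\cdot\bar c_0)\qquad\text{for all }n.
\]
This proves the ``if'' direction.

For the converse, make $X=2^\N$ a topological $\R$-comodel by letting $\mathsf m$ read a digit and letting $\dbr{\mathsf f}$ be the second injection. In the model $M=\Top(X,2^\N)$ we have $\mathsf m(h_0,h_1)(by)=h_b(y)$ and $\mathsf f(h_0,h_1)=h_1$. The trace for the observer $C_X$ is a homomorphism $\tau\colon E\to M$. By~\eqref{eq:trace}, $\tau(b\cdot e)(y)$ is $\tau(e)(y)$ with $b$ prefixed. Hence $h_\alpha=\tau(\bar x_\alpha)$ satisfies
\begin{equation}\label{eq:halpha}
  h_\alpha(0^n1y)=0^n1\alpha_n\alpha_n\alpha_n\cdots.
\end{equation}

Define an equivalence relation on $M$ by putting $h\sim h'$ if $h(0^n-)=h'(0^{n'}-)$ for some $n,n'$. Then $\mathsf m(h_0,h_1)\sim h_0$. Let $L=M/{\sim}$ and $Y=M\sqcup L$, and let $\pi\colon Y\to L$ be the quotient map on $M$ and the identity on $L$. Extend the operations of $M$ to $Y$ by
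\[
  \mathsf m(x,y)=\pi(x)\ \text{ unless }x,y\in M,\qquad\qquad
  \mathsf f(x,z)=\begin{cases}z&\text{if }z\in M,\\ \pi(x)&\text{if }z\in L.\end{cases}
\]
We always have $\pi(\mathsf m(x,y))=\pi(x)$, so $Y$ is an $\R$-model. It has $M$ as a submodel, and each $\ell\in L$ forms a one-element submodel. Fix such an $\ell$. Since $E\cong E+E$, there is a homomorphism $g\colon E\to Y$ with $g(0\cdot e)=\tau(e)$ and $g(1\cdot e)=\ell$. It satisfies $g(\bar e_\alpha)=\mathsf f(h_\alpha,\ell)=\pi(h_\alpha)$.

So $\bar e_\alpha=\bar e_\beta$ implies $h_\alpha(0^n-)=h_\beta(0^{n'}-)$ for some $n,n'$. By~\eqref{eq:halpha}, this forces $n=n'$ and $\alpha_k=\beta_k$ for all $k\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Each $\T_2$-test $t$ is a finite tree, so $\tr(\bar e_\alpha)(t)$ depends on only finitely many digits of $\alpha$. By Proposition~\ref{prop:E0} it is also unchanged by altering those digits. Hence all the $\bar e_\alpha$ have the same trace, although continuum many of them are distinct.

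Now let $\Phi$ be a Borel function from programs to a standard Borel space, with $\Phi(p)=\Phi(p')$ whenever $\bar p=\bar p'$. Then $\alpha\mapsto\Phi(e_\alpha)$ is Borel and invariant under finite changes of $\alpha$. Apply Kolmogorov's zero--one law to the preimages of a countable separating family of Borel sets. It shows that this function is constant on a set of full coin-tossing measure. That set is uncountable, so it contains $\alpha$ and $\beta$ which differ infinitely often. Then $\Phi(e_\alpha)=\Phi(e_\beta)$, while $\bar e_\alpha\ne\bar e_\beta$.
\end{proof}

\end{document}
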